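\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\forb}{\mathrm{forb}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ncols}[1]{\|#1\|}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Forbidden configurations without an exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cA$ be a family of subsets of an $m$-set. Suppose there are no disjoint sets $J,U,X,Y$ of sizes $2,5,2,2$ for which all twenty sets $J\cup(U\setminus\{u\})\cup\{x,y\}$, with $u\in U$, $x\in X$, $y\in Y$, are traces of $\cA$ on $J\cup U\cup X\cup Y$. We prove that the largest such family has size $o(m^{17/2})$ but at least $m^{17/2}e^{-O(\sqrt{\log m})}$.

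In matrix terms, this is a single configuration $F$ for which $\forb(m,F)$ is not $\Theta(m^\alpha)$ for any real $\alpha$. Hence the conjecture of Anstee and Sali, which was recently disproved, cannot be repaired by changing the predicted exponent. The same holds for a large class of configurations, including ones with repeated columns. We also give five configurations that can be avoided together by $\Omega(m^{9/4})$ columns, but only by $O(m^2)$ columns of a product of identity, complemented identity and triangular matrices. So the replacement conjecture of Anstee, Sali and Wu does not extend to finite families.
\end{abstract}

\section{Introduction}

The basic problem on forbidden configurations is to find the order of growth of the largest set system that omits a given trace. We identify a subset of $[m]=\{1,\ldots,m\}$ with its incidence column, so that a set system is a \emph{simple} matrix, meaning a (0,1)-matrix with distinct columns. The number of columns of $A$ is written $\ncols{A}$. We write $F\prec A$, and call $F$ a \emph{configuration} in $A$, when some submatrix of $A$ equals $F$ up to the order of rows and columns. Otherwise $A$ \emph{avoids} $F$. The matrix $F$ may have repeated columns. For a finite family $\cF$ let
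$$\forb(m,\cF)=\max\{\ncols{A}: A\hbox{ is simple, has $m$ rows and avoids every }F\in\cF\},$$
and write $\forb(m,F)$ when $\cF=\{F\}$. See \cite{survey} for background.

As usual $I_k$ is the identity matrix of order $k$, $I_k^c$ is its (0,1)-complement, and $T_k$ is the matrix of order $k$ with 1's exactly on and above the diagonal. The matrix $K_k$ has all $2^k$ columns on $k$ rows, and $\1_k$ is the column of $k$ 1's. Concatenation is written $[M\,|\,N]$, and $t\cdot M$ is the concatenation of $t$ copies of $M$. The columns of the \emph{product} $M\times N$ are obtained by stacking each column of $M$ on each column of $N$. A \emph{standard product} is a product of $p$ factors, each of which is $I_{m/p}$, $I^c_{m/p}$ or $T_{m/p}$. Let $X(F)$ be the least $p$ for which all standard products with $p$ factors contain $F$ when $m$ is large. For twenty years the subject was guided by the following prediction.

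\begin{conj}\label{AS}{\rm\cite{AS05}} For every $F$, $\forb(m,F)$ is $\Theta(m^{X(F)-1})$.\end{conj}

Anstee and Sali \cite{AS05} proved this for $F$ with three rows, Anstee and Keevash \cite{AK} for $F$ with two columns, and Anstee and Lu \cite{AL} for $t\cdot F$ when $F$ has two columns. It was disproved in 2026 by means of extensions of the 4-cycle; see Anstee, Sali and Wu \cite{ASW} and the references there. Those authors proposed a replacement. For a simple matrix $U$, let $\forb(U,\cF)$ be the largest number of columns of $U$ that form a matrix avoiding every member of $\cF$.

\begin{conj}\label{ASW}{\rm\cite[Conjecture 10]{ASW}} For every $F$ there are $a,b,c\ge0$ such that $\forb(m,F)$ is $\Theta(\forb(U,F))$, where $U$ is the $m$-rowed standard product with $a$ factors $I$, $b$ factors $I^c$ and $c$ factors $T$.\end{conj}

Conjecture~\ref{AS} made two qualitative assertions that could survive a wrong exponent. One is that the growth is a power of $m$. The other, retained in Conjecture~\ref{ASW}, is that it is attained inside standard products. We show that the first is false for a single configuration and that the second is false for finite families.

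\begin{defn} A configuration $F$ \emph{has an exponent} if $\forb(m,F)$ is $\Theta(m^\alpha)$ for some real $\alpha$.\end{defn}

Let $C=I_2\times I_2$, the vertex-edge incidence matrix of the 4-cycle. Our main result is the following.

\begin{thm}\label{main} The simple $11\times20$ matrix $F=\1_2\times I_5^c\times C$ has no exponent. More precisely, $\forb(m,F)$ is $o(m^{17/2})$ and is at least $m^{17/2}e^{-O(\sqrt{\log m})}$.\end{thm}

This is the configuration described in the abstract. It is the case $G=I_5^c$, $t=1$, $j=2$ of a general statement.

\begin{thm}\label{general} Let $G$ be a (0,1)-matrix with $d\ge5$ rows and column multiplicities at most $t$. Assume that any four rows of $G$ have 1's in a common column, and that $\1_d$ is not a column of $G$. Let $j\ge2+\lceil\log_2t\rceil$, $p=j+d+2$ and $F=\1_j\times G\times C$. Then
$$m^{p-1/2}e^{-O(\sqrt{\log m})}\le\forb(m,F)=o(m^{p-1/2}).$$
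\end{thm}

For families, Conjecture~\ref{AS} has long been known to fail: there is a small family with growth $\Theta(m^{3/2})$ \cite{AKRS}. That growth is attained by a bipartite graph without 4-cycles, which still consists of columns of $I\times I$. Our second result shows that columns of standard products can fall short by a power of $m$.

\begin{thm}\label{family} There is a family $\cQ$ of five configurations such that $\forb(m,\cQ)$ is $\Omega(m^{9/4})$, while for each fixed $p$ we have $\forb(U,\cQ)=O(m^2)$ for all $m$-rowed standard products $U$ with $p$ factors.\end{thm}

We do not settle Conjecture~\ref{ASW} for a single $F$.

The model for Theorem~\ref{main} is the $(6,3)$-theorem of Ruzsa and Szemer\'edi \cite{RSz}. Single uniform hypergraphs whose Tur\'an numbers have no exponent were found by Frankl and F\"uredi \cite{FF} and by F\"uredi and Gerbner \cite{FG}. Their upper bounds do not carry over to configurations, where columns of all sizes compete. For example, the hypergraph $\{12346,12457,12358\}$ of \cite{FF} has Tur\'an number $o(m^4)$, but as a configuration it is avoided by the $\binom m4$ columns of sum 4. We use the factor $C$ to lift the growth half a power above what standard products achieve, and the factor $G$ to force a Ruzsa--Szemer\'edi loss at that level. The use of an extended 4-cycle against Conjecture~\ref{AS} comes from \cite{ASW}.

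The lower bound of Theorem~\ref{general} is proved in Section~\ref{construction} and the upper bound in Section~\ref{upper}. Theorem~\ref{family} is proved in Section~\ref{beyond}. Section~\ref{applications} gives some consequences.

\section{New Construction}\label{construction}

Let $V_1,\ldots,V_p$ be disjoint sets, called \emph{parts}. A \emph{transversal} is a set with exactly one vertex in each part; we also regard it as a $p$-tuple. A \emph{square} consists of four transversals of the form
\begin{equation}\label{square}
R\cup\{x,y\},\quad R\cup\{x,y'\},\quad R\cup\{x',y\},\quad R\cup\{x',y'\},
\end{equation}
where $|R|=p-2$ and $x,x',y,y'$ are distinct. Necessarily $x,x'$ lie in one of the two parts missed by $R$, and $y,y'$ lie in the other.

We start with an algebraic hypergraph of a familiar kind (compare \cite{Mubayi}). Let $p\ge4$, let $q$ be a prime and let each $V_i$ be a copy of $\mathbb F_q^2$. Let $\cH_0$ consist of the transversals $((a_1,b_1),\ldots,(a_p,b_p))$ satisfying
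\begin{equation}\label{equation}
\sum_{1\le i<k\le p}a_ia_k+\sum_{i=1}^pb_i=0.
\end{equation}

\begin{lemma}\label{nosquare} The family $\cH_0$ has $q^{2p-1}$ members and contains no square.\end{lemma}

\proof The equation determines $b_p$ from the other variables, which gives the count. Suppose the four sets (\ref{square}) satisfy it, and let $a,a',c,c'$ be the first coordinates of $x,x',y,y'$. The alternating sum of the four equations is $(a-a')(c-c')=0$. By symmetry assume $a=a'$. The equations for $R\cup\{x,y\}$ and $R\cup\{x',y\}$ then show that $x,x'$ have the same second coordinate as well, a contradiction.\qed

Equation (\ref{equation}) involves all $p$ vertices, whereas a column of $F$ has fewer than $p$ 1's. The next lemma finds a large subfamily for which the equation can be verified four vertices at a time. Its proof adapts Behrend's use of digit vectors and Euclidean length \cite{Behrend}. We pay for all possible carries, as is done in the communication protocols of \cite{LPS}.

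\begin{lemma}\label{local} For fixed $p$ there is $\cH\subseteq\cH_0$ with $|\cH|\ge q^{2p-1}e^{-O(\sqrt{\log q})}$ and the following property. If $f$ is a transversal and each 4-subset of $f$ lies in some member of $\cH$, then $f\in\cH_0$.\end{lemma}

\proof Let $\cS$ be the collection of subsets of $[p]$ of size 1 or 2, and let $L=|\cS|$. For a transversal $e=((a_i,b_i))_{i\in[p]}$, let $\varphi_{\{i\}}(e)$ and $\varphi_{\{i,k\}}(e)$ be the representatives in $\{0,\ldots,q-1\}$ of $b_i$ and of $a_ia_k$. Put $n=\lceil\sqrt{\log q}\,\rceil$ and $B=\lceil q^{1/n}\rceil$. Let $v_S(e)\in\{0,\ldots,B-1\}^n$ be the vector of base $B$ digits of $\varphi_S(e)$. It depends only on the vertices of $e$ in the parts indexed by $S$. Adding in $\mathbb Z^n$, set
$$\sigma(e)=(\sigma_0,\ldots,\sigma_{n-1})=\sum_{S\in\cS}v_S(e).$$
The integer $N(e)=\sum_i\sigma_iB^i$ equals $\sum_S\varphi_S(e)$, so $e\in\cH_0$ if and only if $q$ divides $N(e)$. In particular, membership in $\cH_0$ is determined by $\sigma(e)$.

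For $e\in\cH_0$ the integer $N(e)$ is one of the $L$ multiples of $q$ in $[0,Lq)$. Given $N(e)$ and $\sigma_0,\ldots,\sigma_{i-1}$, the entry $\sigma_i$ is determined modulo $B$. It lies in $[0,LB)$ and so has at most $L$ possible values. Thus $\sigma$ takes at most $L^{n+1}$ values on $\cH_0$.

Classify the members $e$ of $\cH_0$ by the vector $\sigma(e)$ together with all the inner products $\langle v_S(e),v_{S'}(e)\rangle$ for $S,S'\in\cS$, including $S=S'$. The number of classes is at most
$$L^{n+1}(nB^2)^{L^2}=e^{O(\sqrt{\log q})}.$$
Let $\cH$ be a largest class. Write $w$ for its value of $\sigma$ and $\gamma_{S,S'}$ for its inner products, and put $\gamma=\sum_{S,S'}\gamma_{S,S'}$. Then $\langle w,w\rangle=\gamma$.

Let $f$ be as in the statement and let $S,S'\in\cS$. Since $|S\cup S'|\le4$, some $e\in\cH$ agrees with $f$ in the parts indexed by $S\cup S'$. Hence
$$\langle v_S(f),v_{S'}(f)\rangle=\gamma_{S,S'},\qquad
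\langle v_S(f),w\rangle=\langle v_S(e),\sigma(e)\rangle=\sum_{S''\in\cS}\gamma_{S,S''}.$$
Summing gives $\langle\sigma(f),\sigma(f)\rangle=\langle\sigma(f),w\rangle=\gamma$, and therefore
$$\langle\sigma(f)-w,\sigma(f)-w\rangle=\gamma-2\gamma+\gamma=0.$$
So $\sigma(f)=w$, and $f\in\cH_0$.\qed

\noindent{\bf Proof of Theorem~\ref{general}, lower bound: } For large $m$ choose a prime $q$ with $\frac12\sqrt{m/p}\le q\le\sqrt{m/p}$. Let $A$ be the incidence matrix of the family $\cH$ of Lemma~\ref{local}, with rows of 0's added to make $m$ rows. It is simple and has at least $m^{p-1/2}e^{-O(\sqrt{\log m})}$ columns.

Suppose $F\prec A$. Let $R$ be the set of $p-2$ rows of $A$ used for $\1_j\times G$, and let $x,x'$ and $y,y'$ be the rows used for the two factors of $C$. Let $f$ be any of the four $p$-sets in (\ref{square}). By the assumption on $G$ and the definition of the product, any four rows in $f$ have 1's in a common column. Thus each 4-subset of $f$ lies in a member of $\cH$. In particular the vertices of $f$ lie in distinct parts, so $f$ is a transversal, and Lemma~\ref{local} gives $f\in\cH_0$. We have found a square in $\cH_0$, contrary to Lemma~\ref{nosquare}.\qed

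\section{The Upper Bound}\label{upper}

We first treat matrices of bounded column sum, and then show that columns of large sum are few. Two published results are needed. The first is a case of the hypergraph removal lemma. A \emph{clique} in a $(p-1)$-uniform hypergraph will mean a $p$-set all of whose $(p-1)$-subsets are edges.

\begin{thm}\label{removal}{\rm\cite{Gowers,NRS,RSk}} Given $p\ge3$ and $\varepsilon>0$, there is $\delta>0$ such that the following holds for all large $m$. If a $(p-1)$-uniform hypergraph on $m$ vertices has at most $\delta m^p$ cliques, then it has a set $\cT$ of at most $\varepsilon m^{p-1}$ edges such that every clique contains a member of $\cT$.\end{thm}

The second is the shifting theorem of Alon and Frankl. We write $\cA|_W=\{E\cap W:E\in\cA\}$.

\begin{thm}\label{shift}{\rm\cite{Alon,Frankl}} For every family $\cA$ of subsets of $[m]$ there is a family $\cD$ of subsets of $[m]$, closed under taking subsets, with $|\cD|=|\cA|$ and $\bigl|\cD|_W\bigr|\le\bigl|\cA|_W\bigr|$ for all $W\subseteq[m]$.\end{thm}

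Call a nonempty family of transversals \emph{$h$-rich} if, for each member $E$ and each part $V_i$, at least $h$ members agree with $E$ outside $V_i$. The next two lemmas are an elementary substitute for F\"uredi's delta-system theorem \cite{F83}.

\begin{lemma}\label{rich} Given $s\ge0$ and $h\ge1$ there is $c>0$ with the following property. For every nonempty $\cA\subseteq V_1\times\cdots\times V_s$ there is $P\subseteq[s]$ such that the projection of $\cA$ to the parts indexed by $P$ contains an $h$-rich family of size at least $c|\cA|$.\end{lemma}

\proof We use induction on $s$, the case $s=0$ being trivial. A \emph{line} in direction $i$ is the set of all tuples with given entries outside $V_i$. As long as some line contains between 1 and $h-1$ of the remaining members of $\cA$, delete those members. If at least half of $\cA$ survives, take $P=[s]$. Otherwise at least $|\cA|/(2h)$ distinct lines were used, and at least $|\cA|/(2hs)$ of them have the same direction $i$. The projection of $\cA$ omitting $V_i$ then has at least $|\cA|/(2hs)$ members, and we apply induction to it.\qed

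\begin{lemma}\label{extend} Let $\cH$ be $h$-rich and let $W$ be a set of at most $h-t$ vertices, where $t\ge1$. If $S\subseteq W$ is a proper subset of a member of $\cH$, then at least $t$ members $E\in\cH$ have $E\cap W=S$.\end{lemma}

\proof Start from a member containing $S$. Replace its vertices outside $S$, one at a time, by vertices outside $W$, staying in $\cH$ throughout. Each step has at least $h-|W|\ge t$ choices. There is at least one step, and the choices at the last step give distinct members.\qed

For the rest of the section fix $G,d,t$ as in Theorem~\ref{general} and put $\kappa=\lceil\log_2t\rceil$. For $j\ge0$ define
$$F_j=\1_j\times G\times C,\qquad F_j^+=\1_j\times[G\,|\,\1_d]\times C,$$
omitting the first factor when $j=0$. Note that $F_j\prec F_j^+$.

\begin{lemma}\label{bounded} Let $j\ge0$ and $s$ be given, and put $p=j+d+2$. Let $A$ be a simple $m$-rowed matrix with all column sums at most $s$.
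\begin{itemize}
\item[\rm(i)] If $A$ avoids $F_j^+$, then $\ncols{A}$ is $O(m^{p-1/2})$.
\item[\rm(ii)] If $A$ avoids $F_j$, then $\ncols{A}$ is $o(m^{p-1/2})$.
\end{itemize}
Both bounds are uniform in $A$.\end{lemma}

\proof In both parts $A$ avoids $F_j^+$. We may assume $\ncols{A}\ge2$. Keep the columns of the most frequent nonzero sum $s'$. In a random partition of the rows into $s'$ parts, each of them is a transversal with probability $s'!/(s')^{s'}$. So for some partition a constant fraction of the columns of $A$ are transversals. Apply Lemma~\ref{rich} to these with $h=p+2+t$. We obtain an $h$-rich family $\cH$ of transversals of $\rho$ parts, for some $\rho\le s$. Its incidence matrix is a configuration in $A$, and $\ncols{A}=O(|\cH|)$.

\medskip
\noindent{\bf Case 1.} $\rho\le p-1$.

Here $|\cH|\le m^{p-1}$ and both statements hold.

\medskip
\noindent{\bf Case 2.} $\rho\ge p+1$.

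Choose $E\in\cH$, a vertex $y\in E$ and another member $E'=(E\setminus\{y\})\cup\{y'\}$. In $E\setminus\{y\}$ choose a $(p-2)$-set $R$ and two further vertices $x,x'$. Assign the rows of $\1_j\times[G\,|\,\1_d]$ to $R$, and the two factors of $C$ to $x,x'$ and $y,y'$. Each column of $F_j^+$ becomes a subset of $E$ or of $E'$. It is a proper subset, since it omits $x$ or $x'$. Lemma~\ref{extend} with $W=R\cup\{x,x',y,y'\}$ supplies $t$ copies of every such column. Thus $F_j^+\prec A$, and this case does not occur.

\medskip
\noindent{\bf Case 3.} $\rho=p$.

Let $\partial\cH$ be the hypergraph of all $(p-1)$-subsets of members of $\cH$. For (i) put $\cK=\cH$. For (ii) let $\cK$ be the family of all cliques of $\partial\cH$. In either case $\cK$ consists of transversals and contains $\cH$.

We claim that $\cK$ contains no square. Suppose it contains (\ref{square}), and assign rows as in Case 2. Since $\1_d$ is not a column of $G$, each column of $F_j$ is a proper subset of one of the four sets. It therefore lies in an edge of $\partial\cH$, and so is a proper subset of a member of $\cH$. Lemma~\ref{extend} gives $F_j\prec A$, which proves the claim for (ii). For (i) the four sets are themselves members of $\cH$ and supply the four remaining columns of $F_j^+$, again a contradiction.

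For $T\in\partial\cH$ let $\deg T\ge1$ be the number of members of $\cK$ containing $T$. Fix a part $V_i$ and another part $V_k$. An ordered pair of distinct members of $\cK$ that agree outside $V_i$ is determined by the list of its $p$ vertices outside $V_k$, because two choices for the vertex in $V_k$ would give a square. Summing over $i$,
$$\sum_{T\in\partial\cH}(\deg T-1)^2\le\sum_{T\in\partial\cH}\deg T\,(\deg T-1)\le pm^p.$$
Suppose every member of $\cK$ contains a member of $\cT\subseteq\partial\cH$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cover}
|\cK|\le\sum_{T\in\cT}\deg T\le|\cT|+\sqrt{pm^p\,|\cT|}.
\end{equation}
Taking $\cT=\partial\cH$, which has at most $m^{p-1}$ members, shows that $|\cK|$ is $O(m^{p-1/2})$. This proves (i).

In (ii) we now know that $\partial\cH$ has only $O(m^{p-1/2})$ cliques. Given $\varepsilon>0$, Theorem~\ref{removal} lets us take $|\cT|\le\varepsilon m^{p-1}$ in (\ref{cover}) for all large $m$. Then
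$$|\cH|\le|\cK|\le\varepsilon m^{p-1}+\sqrt{p\varepsilon}\,m^{p-1/2},$$
which proves (ii).\qed

Lemma~\ref{bounded} gives no useful control as $s$ grows. That control comes from the random restriction argument of Wu \cite[Theorem 1]{Wu}. His theorem is stated for simple configurations and uniform families, so we include a proof of the version we need.

\begin{lemma}\label{sample} There is a constant $c$, depending only on $G$ and $t$, such that for all $m,r\ge1$ the following holds. A simple matrix with at most $m$ rows and column sums at most $r$ that avoids $F_0^+$ has at most $c\,r^{\kappa+7/4}m^{d+3/2}$ columns.\end{lemma}

\proof Put $\alpha=d+3/2$ and $D=d+3+\kappa$. Let $\cA$ be the family of columns and let $\cD$ be given by Theorem~\ref{shift}. The matrix $F_0^+$ has $d+4$ rows and multiplicities at most $2^\kappa$, so $F_0^+\prec K_{D+1}$. If $\cD$ had a member $W$ of size $D+1$, then $\cA|_W$ would contain all subsets of $W$, which is impossible. Thus all members of $\cD$ have size at most $D$.

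Define $\eta>0$ by $\eta(D-\alpha)=1/4$. Fix an integer $s$ with $\eta s\ge D(1+\eta)+1$, and put $\theta=(2r)^{-1-\eta}$. Since $\theta^{\alpha-D}=(2r)^{\kappa+7/4}$, it suffices to prove
\begin{equation}\label{goal}
|\cA|=O(\theta^{\alpha-D}m^\alpha).
\end{equation}
If $\theta m<1$, this follows from $|\cA|=|\cD|=O(m^D)$. Assume $\theta m\ge1$, and let $W$ contain each row independently with probability $\theta$. Each member of $\cD$ lies inside $W$ with probability at least $\theta^D$, so the expected size of $\cA|_W$ is at least $\theta^D|\cA|$. A given member of $\cA$ meets $W$ in at least $s$ rows with probability at most
$$(r\theta)^s\le(2r)^{-\eta s}\le\theta^D/2.$$
So the expected number of members of $\cA|_W$ of size less than $s$ is at least $\theta^D|\cA|/2$. These members form a simple matrix avoiding $F_0^+$. By Lemma~\ref{bounded}(i) there are $O(1+|W|^\alpha)$ of them, with a constant independent of $r$. As $\theta m\ge1$, the binomial variable $|W|$ satisfies $\mathbb E|W|^D=O((\theta m)^D)$, and hence $\mathbb E|W|^\alpha=O((\theta m)^\alpha)$. This yields (\ref{goal}).\qed

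\begin{lemma}\label{tail} Let $j\ge2+\kappa$ and $p=j+d+2$. There is a constant $c'$ such that, for all $m$ and all $s\ge j$, a simple $m$-rowed matrix avoiding $F_j^+$ has at most $c's^{-1/4}m^{p-1/2}$ columns of sum at least $s$.\end{lemma}

\proof For $r\ge j$ let $N_r$ be the number of columns with sum in $[r,2r)$. Given a set $J$ of $j$ rows, take those of these columns that contain $J$ and delete the rows $J$. The result is simple and avoids $F_0^+$. Counting pairs consisting of a column and a $j$-subset of it, Lemma~\ref{sample} gives
$$N_r\,(r/j)^j\le N_r\binom rj\le m^j\cdot c\,(2r)^{\kappa+7/4}m^{d+3/2}.$$
Since $\kappa+7/4\le j-1/4$, we get $N_r=O(r^{-1/4}m^{p-1/2})$. Now sum over $r=s,2s,4s,\ldots$.\qed

\noindent{\bf Proof of Theorem~\ref{general}, upper bound: } A matrix avoiding $F=F_j$ also avoids $F_j^+$. Fix $s\ge j$. Apply Lemma~\ref{bounded}(ii) to the columns of sum less than $s$ and Lemma~\ref{tail} to the others. We obtain
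$$\limsup_{m\to\infty}\frac{\forb(m,F)}{m^{p-1/2}}\le c's^{-1/4}.$$
The constant $c'$ does not depend on $s$, so the left side is 0.\qed

\noindent{\bf Proof of Theorem~\ref{main}: } Any four rows of $I_5^c$ have 1's in the column whose 0 is in the fifth row, so Theorem~\ref{general} applies with $p=9$. If $\forb(m,F)$ were $\Theta(m^\alpha)$, the lower bound would force $\alpha\ge17/2$ and the upper bound would force $\alpha<17/2$.\qed

\section{Beyond the Products}\label{beyond}

The family $\cQ$ of Theorem~\ref{family} consists of the following matrices.
\begin{itemize}
\item $Q_1=T_5$.
\item $Q_2$ is the $6\times3$ matrix obtained by writing each row of $I_3^c$ twice.
\item $Q_3$ has rows $v_1,v_2,v_3,v_1',v_2',v_3'$. Its four \emph{faces} are $\{v_1,v_2,v_3\}$ and the three sets obtained from this by replacing one $v_i$ by $v_i'$. Its columns are the faces, once each, and the proper subsets of faces, twice each.
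\item $Q_4=\1_3\times M$, where $M$ is the $8\times8$ incidence matrix of two vertex-disjoint 4-cycles.
\item $Q_5=K_1\times I_2\times I_4^c$.
\end{itemize}

\begin{lemma}\label{inproduct} For fixed $p$, every $m$-rowed standard product $U$ with $p$ factors has $\forb(U,\cQ)=O(m^2)$.\end{lemma}

\proof Let $A$ consist of columns of $U$ and avoid $\cQ$. Regard a column as a $p$-tuple recording the column chosen in each factor. Any five distinct columns of a triangular factor contain $Q_1$. So, losing a factor of at most $4^p$, we may assume that the coordinates of type $T$ are constant and discard them. Apply Lemma~\ref{rich} with $h=11$. We get an $11$-rich family $\cH$ with $\ncols{A}=O(|\cH|)$, whose coordinates have type $I$ or $I^c$ and whose matrix is a configuration in $A$. We may assume there are at least three coordinates, since otherwise $|\cH|\le m^2$.

Suppose two coordinates have type $I^c$. By changing first one and then the other to an unused value, we find three members of $\cH$ that differ pairwise in both. They give $Q_2$. Suppose three coordinates have type $I$. Fixing all other coordinates at the values of one member leaves an $11$-rich family of triples. Richness gives the four faces of $Q_3$, and Lemma~\ref{extend} with $t=2$ gives its other columns.

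So $\cH$ consists of triples $(x,y,z)$ with types $I,I,I^c$. Let $\Gamma$ be the bipartite graph of the pairs $(x,y)$ that occur. Suppose $\Gamma$ has two disjoint 4-cycles, and choose a triple for each of their eight edges. The third factor has at least 11 rows, so three of its rows are 1 in all eight columns. This gives $Q_4$. Hence deleting at most four vertices destroys all 4-cycles of $\Gamma$, and $\Gamma$ has $O(m^{3/2})$ edges by \cite{KST}.

For given $x$ and $y\ne y'$, at most three values $z$ have both $(x,y,z)$ and $(x,y',z)$ in $\cH$. Indeed, four values would give the eight columns of $Q_5$ with a 1 in row $x$, and changing the first coordinate in each would give the other eight. Fix $x$, let $n_x$ be its degree in $\Gamma$, and let $e_z$ be the number of $y$ with $(x,y,z)\in\cH$. Then $\sum_ze_z(e_z-1)\le3n_x^2$, so the Cauchy--Schwarz inequality gives $\sum_ze_z\le m+n_x\sqrt{3m}$. Summing over $x$ shows that $|\cH|$ is $O(m^2)$.\qed

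The matrix that does better has rows grouped into blocks. Rows in different blocks behave like rows of $I$, while rows in one block behave like rows of $I^c$.

Let $s$ be a prime and $q=s^2$. Let $X$ and $Y$ be disjoint copies of $\mathbb F_q^2$. Let $Z$ be a third set, the union of the $q$ \emph{blocks} $Z_\ell=\{\ell\}\times\mathbb F_s^2$ for $\ell\in\mathbb F_q$. Label the $s^2$ nonvertical lines of the plane $\mathbb F_s^2$ as $L_\lambda$, $\lambda\in\mathbb F_q$. For $x=(a,b)\in X$ and $y=(a',b')\in Y$ put
$$\ell(x,y)=aa'+b+b',\qquad S(x,y)=\{\ell(x,y)\}\times L_{a+a'}.$$
Let $A_s$ be the matrix on the rows $X\cup Y\cup Z$ with the columns
$$E(x,y,z)=\{x,y\}\cup\bigl(Z_{\ell(x,y)}\setminus\{z\}\bigr),\qquad x\in X,\ y\in Y,\ z\in S(x,y).$$
It is simple, with $3s^4$ rows and $s^9$ columns.

\begin{lemma}\label{avoids} The matrix $A_s$ avoids every member of $\cQ$.\end{lemma}

\proof Say that two rows \emph{meet} if they have 1's in a common column. We use four properties of $A_s$.
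\begin{itemize}
\item[(a)] Among pairwise meeting rows, at most one is in $X$, at most one is in $Y$, and the rest are in a single block.
\item[(b)] A column with a 1 in some block has exactly one 0 in that block and no 1 in any other block.
\item[(c)] For each $\ell$, the graph of pairs $(x,y)$ with $\ell(x,y)=\ell$ has no 4-cycle.
\item[(d)] If $y\ne y'$ then $|S(x,y)\cap S(x,y')|\le1$. The same holds with $X$ and $Y$ interchanged.
\end{itemize}
Properties (a) and (b) are immediate, and (c) is the computation in Lemma~\ref{nosquare}. For (d), the two sets are disjoint unless $\ell(x,y)=\ell(x,y')$. In that case $y,y'$ have different first coordinates, so the two lines are distinct. We now suppose that each $Q_i$ in turn occurs in $A_s$.

The five rows of $Q_1$ meet pairwise, so three of them lie in one block. Some column of $Q_1$ has one 1 and two 0's on these three rows, contrary to (b).

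The six rows of $Q_2$ meet pairwise, so four of them lie in one block. These include two equal rows of $Q_2$ and a row different from them. The column in which the equal rows are 0 contradicts (b).

Consider a face of $Q_3$. Its rows meet pairwise. They are not all in one block, by (b) applied to a column consisting of one vertex of the face. Suppose they are $x\in X$, $y\in Y$ and $z\in Z_\ell$. The face itself shows that $\ell(x,y)=\ell$. Then $E(x,y,z)$ is the only possible column containing $x,y$ but not $z$, whereas $Q_3$ has two such columns. So every face has one row in $X\cup Y$ and two rows in one block. Say $v_1\in X\cup Y$ and $v_2,v_3\in Z_\ell$. The face $\{v_1,v_2,v_3'\}$ puts $v_3'$ in $Z_\ell$ too. Now the column $\{v_2\}$ contradicts (b).

One of the three rows of 1's of $Q_4$ lies in a block $Z_\ell$, by (a). So all eight columns have $\ell(x,y)=\ell$, and no row of the copy is in another block. Any two rows of $M$ have 0's in a common column, so by (b) at most one row of $M$ lies in $Z_\ell$. Hence one of the two 4-cycles has all its vertices in $X\cup Y$, contrary to (c).

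In $Q_5$ the four rows of $I_4^c$ meet pairwise, so two of them, say $z$ and $z'$, lie in one block $Z_\ell$. Every column of the copy contains $z$ or $z'$, so no row of the copy is in another block. Let $u$ be the row of $K_1$ and let $v,v'$ be the rows of $I_2$. Each of these three rows has a 0 in common with $z$, so by (b) they all lie in $X\cup Y$. As $u$ meets both $v$ and $v'$, we may assume $u\in X$ and $v,v'\in Y$. The columns with a 1 in row $u$ and a 0 in row $z$ or $z'$ show that $z,z'\in S(u,v)\cap S(u,v')$. This contradicts (d).\qed

\noindent{\bf Proof of Theorem~\ref{family}: } For large $m$ choose a prime $s$ with $\frac12(m/3)^{1/4}\le s\le(m/3)^{1/4}$, and add rows of 0's to $A_s$ to make $m$ rows. No member of $\cQ$ has a row of 0's, so Lemma~\ref{avoids} gives $\forb(m,\cQ)\ge s^9=\Omega(m^{9/4})$. The bound for standard products is Lemma~\ref{inproduct}.\qed

\section{Some applications of the Construction}\label{applications}

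Anstee and Lu \cite{AL} showed that repeating the columns of a two-column matrix always gives growth that is an integer power of $m$. For wider matrices, high multiplicity does not guarantee even a real power.

\begin{thm} For every $t\ge1$ there is a simple matrix $F$ with 20 columns such that none of $F,2\cdot F,\ldots,t\cdot F$ has an exponent.\end{thm}

\proof Take $F=\1_j\times I_5^c\times C$ with $j=2+\lceil\log_2t\rceil$. For $1\le i\le t$ apply Theorem~\ref{general} with $G=i\cdot I_5^c$.\qed

The choice of $I_5^c$ is not delicate.

\begin{thm} Let $G$ be a uniformly random $d\times d$ (0,1)-matrix. With probability tending to 1 as $d\to\infty$, the configuration $\1_2\times G\times C$ has no exponent.\end{thm}

\proof The probability that $G$ has a repeated column or a column of 1's is at most $d^22^{-d}$. The probability that some four rows have no common 1 is at most $d^4(15/16)^d$. When neither event occurs, Theorem~\ref{general} applies with $t=1$ and $j=2$.\qed

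Under Conjecture~\ref{AS}, adding a column to $F$ would either leave the order of $\forb(m,F)$ unchanged or multiply it by at least a linear factor. This dichotomy underlies the study of boundary cases in \cite{survey,AL}. In fact the jump can be unbounded and yet smaller than every power of $m$.

\begin{thm} Under the hypotheses of Theorem~\ref{general}, $\forb(m,\1_j\times[G\,|\,\1_d]\times C)$ is $\Theta(m^{p-1/2})$. Consequently there are a simple 11-rowed matrix $F$ and a column $\beta$ for which the ratio $\forb(m,[F\,|\,\beta])/\forb(m,F)$ is unbounded but at most $e^{O(\sqrt{\log m})}$.\end{thm}

\proof The upper bound follows from Lemma~\ref{bounded}(i) and Lemma~\ref{tail} with $s=j$. For the lower bound use the incidence matrix of $\cH_0$, with $q$ chosen and rows of 0's added as in Section~\ref{construction}. By Lemma~\ref{nosquare} it avoids $\1_{p-2}\times C$, which is a configuration in $F_j^+$.

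Now take $G=I_5^c$ and pass from $F_2$ to $F_2^+$ by adding the four missing columns one at a time. Each of the four ratios is at least 1. By Theorem~\ref{main} their product tends to infinity and is at most $e^{O(\sqrt{\log m})}$. So one of them is as required.\qed

The exact order in Theorem~\ref{main} remains open. As in the $(6,3)$-problem, there is a wide gap between the Behrend construction and the removal lemma. Our construction for that theorem lies in a product of identity matrices, so it is consistent with Conjecture~\ref{ASW}. Theorem~\ref{family} shows that any proof of that conjecture must use the fact that only one configuration is forbidden.

\end{document}
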